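\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\seq}{\mathrm{seq}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}
\title{Column Insertion, Modified Growth Diagrams, and the BWX Map $\phi^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The map $\phi^*$ of Backelin, West, and Xin removes the $k\ldots1$-patterns from a rook placement on a Ferrers board by an iterative process. Bloom and Saracino showed that it can be computed by a modified form of Fomin's growth diagram algorithm, and to prove this they developed a theory of pivots and pivot-paths. We give a short proof of their theorem, for arbitrary rook placements, using only textbook facts about Schensted insertion and growth diagrams. The idea is to column-insert, side by side, the words obtained before and after one step of the iteration. At every moment the two tableaux differ by a single entry of the first column.
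\end{abstract}

\section*{1. Introduction}

Write $S_n(\tau)$ for the set of permutations of $\{1,\ldots,n\}$ in which no subsequence has the same relative order as $\tau$.

Backelin, West, and Xin [1] proved that $|S_n(1\ldots k\rho)|=|S_n(k\ldots1\rho)|$ whenever $\rho$ is a permutation of $\{k+1,\ldots,k+\ell\}$. Their argument depends on a map $\phi$ that turns the smallest $k\ldots1$-pattern of a rook placement into a $(k-1)\ldots1k$-pattern, and on the map $\phi^*$ obtained by iterating $\phi$. Bousquet-M\'elou and Steingr\'{\i}msson [3] showed that $\phi^*$ commutes with inverses and asked for a description of $\phi^*$ that would explain this. Krattenthaler [6] asked how $\phi^*$ is related to growth diagrams. Bloom and Saracino [2] settled both questions by proving that $\phi^*$ is computed by Fomin's algorithm with one local rule changed. Dobner [4] has recently extended the changed rule to integer fillings and cylindric tableaux; for the link with $\phi^*$ he refers to [2].

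Our purpose is to give a simpler proof of the theorem of Bloom and Saracino. As in [2], the board may be any Ferrers board and the placement need not be full. No result of [1], [2], or [3] is assumed.

We keep the outer plan of [2], which is to compare the diagrams before and after one application of $\phi$ along the boundary of a rectangle. Part (a) of our Main Lemma corresponds to the Main Lemma of [2]. There it is proved by defining left and right pivots, relating them to the Robinson-Schensted correspondence, establishing a series of lemmas about pivot-paths, and then showing that the left pivots do not move. Two further arguments are needed to exclude unwanted $k\ldots1$-patterns. Here one invariant of column insertion (Lemma 2) does all of this work, helped by a short symmetry observation (Lemma 1).

The two proofs are related: the letters bumped out of the first column are the rows of the left pivots of [2]. The saving comes from watching the letters that \emph{stay} in that column. Following a single discrepancy between two runs of a process is a familiar device, as with second-class particles in probability. Our ``heights'' are the ``labels'' that [3] uses to describe the smallest pattern, and Lemma 1 is close to remarks made in both [2] and [3].

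Section 2 collects definitions and three standard facts. Section 3 states the theorem and deduces it from the Main Lemma. Section 4 contains the column insertion argument, from which the Main Lemma follows in Section 5. Section 6 records a by-product about the order and number of the steps in the iteration.

\section*{2. Background}

\subsection*{\normalfont\emph{2.1. Column insertion}}

A \emph{word} is a finite sequence of distinct positive integers. We write $T(w)$ for the Robinson-Schensted insertion tableau of a word $w$. The \emph{height} of a letter $x$ of $w$ is the greatest length of a decreasing subsequence of $w$ that starts at $x$.

To \emph{column-insert} $x$ into a tableau, look for the least entry of the first column that exceeds $x$. If there is none, put $x$ at the foot of the column. Otherwise $x$ takes the place of that entry, which is \emph{bumped} and inserted into the second column by the same rule, and so on.

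\begin{fact}[Schensted {[8]}]
Column-insert the letters of $w$, from last to first, into the empty tableau. The result is $T(w)$, and a letter of height $i$ enters as the $i$th entry of the first column. In particular, the number of rows of $T(w)$ is the greatest length of a decreasing subsequence of $w$.
\end{fact}

This is Theorem 3.2.3 and Lemma 3.3.3 of [7], applied to the reverse of $w$ and transposed.

\subsection*{\normalfont\emph{2.2. Rook placements and $\phi^*$}}

The square in column $x$ and row $y$, counting from the left and from the bottom, is denoted $(x,y)$, and so is the lattice point at its northeast corner. Let $R(x,y)$ be the rectangle of squares $(i,j)$ with $1\le i\le x$ and $1\le j\le y$. A \emph{Ferrers board} $F$ is a finite union of such rectangles. A \emph{rook placement} $P$ on $F$ is a set of squares of $F$, called \emph{markers}, no two in the same row or column. Reflection in the line $y=x$ gives the \emph{inverse} placement $P'$ on the board $F'$. The \emph{word of $P$ in $R(x,y)$} lists, from left to right, the rows of the markers in that rectangle.

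Fix $k\ge2$ for the rest of the paper. A \emph{pattern} of $P$ will always mean a $k\ldots1$-pattern, that is, a sequence $D=D_k\ldots D_1$ of markers $D_i=(c_i,r_i)$ with
\[
c_k<\cdots<c_1,\qquad r_k>\cdots>r_1,\qquad (c_1,r_k)\in F.
\]
We put $R(D)=R(c_1,r_k)$. To \emph{shift} $D$ is to replace its markers by
\[
(c_k,r_{k-1}),\ (c_{k-1},r_{k-2}),\ \ldots,\ (c_2,r_1),\ (c_1,r_k).
\]
The new markers are the southwest corners between consecutive markers of $D$, together with the northeast square of $R(D)$. Hence shifting commutes with reflection in $y=x$.

Patterns are ordered lexicographically by $(r_k,\ldots,r_1)$. The placement $\phi(P)$ is obtained by shifting the smallest pattern of $P$, and $\phi^*(P)$ is obtained by applying $\phi$ until no pattern is left. (Our proof will show again that this process stops.)

\subsection*{\normalfont\emph{2.3. Growth diagrams}}

Fomin's algorithm [5], which we call $GDA$ as in [2], attaches a partition $\lambda_P(x,y)$ to each lattice point of $F$. Points on the two axes receive $\emptyset$. For a partition $\mu$, let $\mu^+$ be $\mu$ with its first part increased by 1. The partition $NE$ at the northeast corner of a square is computed from the partitions $NW$, $SW$, $SE$ at the other corners.
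\begin{itemize}
\item[1.] When $NW\ne SE$, take $NE$ to be their partwise maximum.
\item[2.] When $NW=SE\ne SW$, the partition $NW$ exceeds $SW$ in just one part, say the $i$th. Take $NE$ to be $NW$ with its $(i+1)$th part increased by 1.
\item[3.] When $NW=SE=SW$, take $NE=SW^+$ if the square is a marker, and $NE=SW$ if it is not.
\end{itemize}
These rules are symmetric under reflection in $y=x$, and the partitions weakly grow as we move up or to the right. Let $\seq(P,F)$ be the sequence of partitions on the \emph{border} of $F$, by which we mean the northeast part of its boundary, running from one axis to the other.

\begin{fact}[{[9], Theorem 7.13.5 and its proof}]
Let $w$ be the word of $P$ in $R(a,b)\subseteq F$. For $0\le y\le b$, the entries of $T(w)$ that are at most $y$ form a tableau of shape $\lambda_P(a,y)$.
\end{fact}

(Rows and columns without markers merely repeat partitions, so they do not affect this statement.)

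\begin{fact}[{[6], Section 2}]
A placement $P$ on $F$ is determined by $\seq(P,F)$.
\end{fact}

Fact 3 is needed only for the consequences of the Main Theorem.

\section*{3. The Theorem of Bloom and Saracino}

The algorithm $GDA_k$ of [2] differs from $GDA$ only in the second rule.
\begin{itemize}
\item[$2_k$.] Compute $NE$ by rule 2. If the result has $k$ parts, discard its last part and increase its first part by 1.
\end{itemize}

\begin{definitions}
Let $\seq_k(P,F)$ be the sequence of partitions that $GDA_k$ places on the border of $F$. A square \emph{overflows} if a part is discarded there, and $N(P)$ is the number of squares that overflow.
\end{definitions}

On any Ferrers subboard where $GDA$ produces only partitions with fewer than $k$ parts, the two algorithms agree and no square overflows. By Facts 1 and 2, this applies to all of $F$ when $P$ has no pattern. Thus
\begin{equation}\label{base}
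\seq_k(P,F)=\seq(P,F)\quad\text{and}\quad N(P)=0\qquad\text{if $P$ has no pattern.}
\end{equation}

\begin{maintheorem}[Bloom and Saracino {[2]}]
Every rook placement $P$ on a Ferrers board $F$ satisfies
\[
\seq_k(P,F)=\seq(\phi^*(P),F).
\]
\end{maintheorem}

\begin{corollary}[{[3], [2]}]
We have $\phi^*(P')=(\phi^*(P))'$.
\end{corollary}

\begin{proof}
Both algorithms are symmetric under reflection. So, by the Main Theorem, $\seq(\phi^*(P'),F')$ and $\seq((\phi^*(P))',F')$ both equal $\seq_k(P,F)$ read backwards. Now use Fact 3.
\end{proof}

\begin{example}
Let $k=4$, and let $P$ be the permutation $38614572$ on the $8\times8$ board. Its smallest pattern is $8642$, and $\phi^*(P)=\phi(P)=36412578$. For each of these two placements, $GDA$ gives
\[
\begin{array}{ll}
1,\ 2,\ 21,\ 211,\ 221,\ 321,\ 421&\text{at the points }(1,8),\ldots,(7,8),\\
1,\ 2,\ 21,\ 22,\ 32,\ 321,\ 421&\text{at the points }(8,1),\ldots,(8,7).
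\end{array}
\]
At $(8,8)$ it gives $4211$ for $P$ and $521$ for $\phi(P)$. Rule $2_4$ converts $4211$ into $521$.
\end{example}

The definition of the smallest pattern treats rows and columns differently. We therefore work with a property of this pattern that is preserved by reflection.

\begin{definition}
A pattern $D$ of $P$ is \emph{innermost} if, for every pattern $E$ of $P$ lying in $R(D)$ and every $i$, the marker $E_i$ is weakly above and weakly to the right of $D_i$.
\end{definition}

We need two lemmas. The first is proved at the end of this section and the second in Section 5.

\begin{lemma}
The smallest pattern of $P$ is innermost.
\end{lemma}

\begin{mainlemma}
Let $Q$ be obtained from $P$ by shifting an innermost pattern $D$, and let $R(D)=R(a,b)$.
\begin{itemize}
\item[(a)] $\lambda_P$ and $\lambda_Q$ agree at the points $(a,y)$ with $y<b$ and at the points $(x,b)$ with $x<a$.
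\item[(b)] $\lambda_P(a,b)$ has exactly $k$ parts, and discarding its last part gives both $\lambda_P(a,b-1)$ and $\lambda_P(a-1,b)$.
\end{itemize}
\end{mainlemma}

\begin{proof}[Proof of the Main Theorem]
Let $Q$ and $R=R(a,b)$ be as in the Main Lemma. We claim that
\begin{equation}\label{step}
\seq_k(Q,F)=\seq_k(P,F)\quad\text{and}\quad N(Q)=N(P)-1.
\end{equation}
By the Main Lemma, $\lambda_P$ and $\lambda_Q$ take one and the same value $\mu$ at $(a-1,b)$ and at $(a,b-1)$, and $\mu$ has $k-1$ parts. At every lattice point of $R$ other than $(a,b)$, their values are contained in $\mu$. So, for both placements, $GDA_k$ agrees with $GDA$ at those points, and no square of $R$ overflows except possibly $(a,b)$.

In the square $(a,b)$ we have $NW=SE=\mu$ for both placements. For $P$, part (b) shows that $GDA$ adds a $k$th part to $\mu$, which it can do only by rule 2. So the square overflows, and $GDA_k$ gives $\mu^+$. For $Q$, the square is a marker. The rectangles $R(a-1,b-1)$ and $R(a,b-1)$ therefore contain the same markers of $Q$, so $SW=\mu$ by Fact 2, and rule 3 gives $\mu^+$.

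Together with part (a), this shows that the two $GDA_k$ diagrams agree along the whole of the top and right sides of $R$. Since $P$ and $Q$ have the same markers outside $R$, the two computations coincide in every square outside $R$. This proves (\ref{step}).

By Lemma 1 and (\ref{step}), each application of $\phi$ preserves $\seq_k$ and lowers $N$. So the iteration stops, and (\ref{base}) gives
\[
\seq_k(P,F)=\seq_k(\phi^*(P),F)=\seq(\phi^*(P),F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma 1]
Let $D$ be the smallest pattern and let $E$ be a pattern in $R(D)$. Suppose that $E_i$ is below $D_i$ or to the left of $D_i$ for some $i$, and take the largest such $i$.

If $E_i$ is below $D_i$, then $D_k\ldots D_{i+1}E_i\ldots E_1$ is a pattern smaller than $D$. (When $i<k$, the marker $D_{i+1}$ is above $D_i$, hence above $E_i$, and it is weakly left of $E_{i+1}$, hence left of $E_i$.)

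Otherwise $E_i$ is left of $D_i$ and, being a different marker, above it. Then $E_k\ldots E_iD_i\ldots D_1$ is a decreasing sequence of $k+1$ markers in $R(D)$. Its last $k$ markers form a pattern that starts below $D_k$, and is again smaller than $D$. Both cases are impossible.
\end{proof}

\section*{4. Two Column Insertions Side by Side}

In the next lemma the $r_i$ are letters and the $u_i$ are words, possibly empty.

\begin{lemma}
Let
\[
w=u_k\,r_k\,u_{k-1}\,r_{k-1}\cdots u_2\,r_2\,u_1\,r_1
\]
be a word in which, for each $i$, the letter $r_i$ has height $i$ and no letter of $u_i$ has height $i$. Let
\[
w^*=u_k\,r_{k-1}\,u_{k-1}\,r_{k-2}\cdots u_2\,r_1\,u_1.
\]
Then $r_k$ is the $k$th entry of the first column of $T(w)$, and removing it leaves the first column of $T(w^*)$. All other columns of the two tableaux are the same.
\end{lemma}

\begin{proof}
We column-insert both words from right to left. The last letter $r_1$ of $w$ is inserted alone. After that the insertions come in pairs: each letter of $u_i$ is paired with itself, and $r_{i+1}$ in $w$ is paired with $r_i$ in $w^*$. Let $C$ and $C^*$ be the current first columns. We show that, if $r_i$ is the most recent of $r_1,\ldots,r_k$ to have been read in $w$, then
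\begin{equation}\label{inv}
r_i\text{ is the $i$th entry of }C,\qquad C^*=C\setminus\{r_i\},\qquad\text{and the other columns agree.}
\end{equation}
This holds at the start, when $C=\{r_1\}$ and $C^*=\emptyset$. Assume it holds at some moment, and consider the next pair.

\emph{Case 1: a letter $x$ of $u_i$ enters both tableaux.} The height of $x$ in $w$ is not $i$, so by Fact 1 it does not bump $r_i$ from $C$. Hence $x$ bumps the same entry from $C$ and from $C^*$, or bumps nothing from either. So (\ref{inv}) still holds.

\emph{Case 2: $r_{i+1}$ enters $C$ and $r_i$ enters $C^*$.} By Fact 1, $r_{i+1}$ becomes the $(i+1)$th entry of $C$, directly below $r_i$. So it bumps the least entry of $C$ exceeding $r_i$, if there is one. This is exactly what $r_i$ bumps from $C^*$. So (\ref{inv}) now holds with $i+1$ in place of $i$.

When both words have been read, (\ref{inv}) is the assertion of the lemma.
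\end{proof}

\begin{example}
The example of Section 3 gives $w=3\,\mathbf8\,\mathbf6\,1\,\mathbf4\,5\,7\,\mathbf2$ and $w^*=3\,\mathbf6\,\mathbf4\,1\,\mathbf2\,5\,7$. The two insertions run as follows, with the extra entry of $C$ in boldface.
\[
\begin{array}{l|cccccccc}
\text{letter of }w&2&7&5&4&1&6&8&3\\
C&\mathbf2&\mathbf27&\mathbf25&2\mathbf4&1\mathbf4&14\mathbf6&146\mathbf8&136\mathbf8\\\hline
\text{letter of }w^*&&7&5&2&1&4&6&3\\
C^*&\emptyset&7&5&2&1&14&146&136\\\hline
\text{bumped from both}&&&7&5&2&&&4
\end{array}
\]
\end{example}

\section*{5. Proof of the Main Lemma}

Write $D_i=(c_i,r_i)$, so that $c_1=a$ and $r_k=b$. The word of $P$ in $R(a,b)$ has the form $w=u_kr_k\cdots u_1r_1$. By the definition of a shift, the word of $Q$ in $R(a,b-1)$ is the word $w^*$ displayed in Lemma 2. We check the hypotheses of that lemma.

The height of $r_i$ is at least $i$. If it were greater, $R(a,b)$ would contain a decreasing sequence of $k+1$ markers. The last $k$ of them would form a pattern starting below $D_k$, although $D$ is innermost.

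Next suppose that a letter $x$ of $u_i$ has height $i$. Then $x<r_i$, since otherwise its height would exceed that of $r_i$. Follow $r_k\ldots r_{i+1}$ by a decreasing subsequence of length $i$ starting at $x$. This gives a pattern $E$ in $R(a,b)$ with $E_i$ below $D_i$, which is again impossible.

So Lemma 2 applies. The letter $r_k=b$ is the largest in $w$, and it is the $k$th entry of the first column of $T(w)$. It therefore makes up the last row of $T(w)$ by itself, and deleting that row leaves $T(w^*)$. By Fact 2, $\lambda_P(a,y)=\lambda_Q(a,y)$ for all $y<b$. Also $\lambda_P(a,b)$ has exactly $k$ parts, and discarding the last one gives $\lambda_P(a,b-1)$.

This proves the assertions about the right side of $R(a,b)$. Reflection in $y=x$ takes innermost patterns to innermost patterns, and it commutes with shifting and with $GDA$. So the same argument applied to $P'$ and $Q'$ proves the assertions about the top side. \hfill$\Box$

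\section*{6. Shifting in Other Orders}

Since (\ref{step}) holds for every innermost pattern, we have proved slightly more than the Main Theorem.

\begin{theorem}
Starting from $P$, repeatedly shift an innermost pattern, chosen arbitrarily, for as long as one exists. The process takes exactly $N(P)$ steps and ends at $\phi^*(P)$.
\end{theorem}

\begin{proof}
By (\ref{step}) the process stops, say at $Q$, and by Lemma 1 the placement $Q$ has no pattern. By (\ref{base}) and (\ref{step}), the number of steps is $N(P)$ and $\seq(Q,F)=\seq_k(P,F)$. The Main Theorem and Fact 3 now give $Q=\phi^*(P)$.
\end{proof}

Both $\phi$ and the map $P\mapsto(\phi(P'))'$ shift innermost patterns. So Theorem 1 contains the result of Bousquet-M\'elou and Steingr\'{\i}msson ([3], Corollary 11 in the arXiv version) that these two maps may be interleaved at will without changing the outcome or the number of steps. It also identifies that number as the number of squares that overflow.

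\section*{References}
{\footnotesize
\noindent 1. J. Backelin, J. West, G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. Appl. Math.} \textbf{38} (2007), 133--148.\\[4pt]
2. J. Bloom, D. Saracino, Modified growth diagrams, permutation pivots, and the BWX map $\phi^*$, \emph{J. Combin. Theory Ser. A} \textbf{119} (2012), 1280--1298; arXiv:1103.0319.\\[4pt]
3. M. Bousquet-M\'elou, E. Steingr\'{\i}msson, Decreasing subsequences in permutations and Wilf equivalence for involutions, \emph{J. Algebraic Combin.} \textbf{22} (2005), 383--409; arXiv:math/0405334.\\[4pt]
4. A. Dobner, An RSK correspondence for cylindric tableaux, arXiv:2603.09119 (2026).\\[4pt]
5. S. Fomin, Schensted algorithms for dual graded graphs, \emph{J. Algebraic Combin.} \textbf{4} (1995), 5--45.\\[4pt]
6. C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. Appl. Math.} \textbf{37} (2006), 404--431.\\[4pt]
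7. B. Sagan, \emph{The Symmetric Group}, second edition, Springer, New York, 2001.\\[4pt]
8. C. Schensted, Longest increasing and decreasing subsequences, \emph{Canad. J. Math.} \textbf{13} (1961), 179--191.\\[4pt]
9. R. Stanley, \emph{Enumerative Combinatorics}, Vol. 2, Cambridge Univ. Press, Cambridge, 1999.\par}

\end{document}
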